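\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\title{Completeness of the infinitesimal symmetries and conservation laws of
the DNLSE hierarchy and Noether's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An arbitrary nonlinear member, with constant coefficients, of the derivative
nonlinear Schr\"odinger hierarchy is considered.
All its infinitesimal symmetries and integrals of motion that can be built
polynomially from $x$, $t$, the fields, their derivatives and any number of
integrations are determined.
The integrals of motion are shown to be freely generated by the local
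hierarchy, three nonlocal hierarchies and one virial integral.
The symmetries form a free module over this algebra, with a basis made of the
four corresponding hierarchies and the two-sided hierarchy of the scaling.
The Noether correspondence is established for every member, and the symmetries
to which it applies are described completely.
It is also proved that repeated introduction of potentials gives no further
polynomial conservation laws.
\end{abstract}

\section{Introduction}
The inverse scattering transformation attaches to an integrable equation a
linear system, the Lax pair, which encodes both its solutions and its algebraic
structure.
The quadratic bundle leads in this way to the derivative nonlinear
Schr\"odinger equation (DNLSE) and its hierarchy \cite{KN,GIK}.
The DNLSE is a basic model for Alfv\'en waves in plasmas \cite{MOMT} and for
short optical pulses.

Many symmetries and conservation laws of this hierarchy are known.
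The local ones, the Hamiltonian structure and the role of the squared
eigenfunctions go back to \cite{KN,GIK}.
Ustinov \cite{U} expanded products of solutions of the Lax pair and obtained
one local and three nonlocal hierarchies of symmetries and of conservation
laws.
He related the two kinds by Noether's theorem for the first member of the
hierarchy, through a calculation on its solutions.
Time-dependent symmetries generated from the scaling are a general feature of
integrable equations \cite{Fu,OS,Ma}, and a virial identity is known for the
DNLSE itself \cite{Wu}.
For local symmetries of integrable hierarchies, Noether's theorem has been
developed further in the theory of Lagrangian multiforms \cite{SNC,PV}.

These constructions do not tell whether the lists they produce are complete.
For local objects such questions are treated by the symmetry approach
\cite{MSY} and by the symbolic method \cite{GD,ZS,SW}, which was extended to
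some nonlocal equations in \cite{MN}.
For nonlocal objects a natural setting is the universal Abelian covering of
Khor'kova \cite{Kh}, in which one introduces a potential for every conservation
law and repeats this indefinitely.
Sergyeyev \cite{Se} proved that recursion operators act on its symmetries.
Criteria for a potential conservation law to be new were given in \cite{KP},
and algebras of nonlocal symmetries in particular coverings were described in
\cite{BKMV}.
We know of no classification for the DNLSE hierarchy that allows an unbounded
number of integrations.

The present paper gives this classification for all members at once.
We admit all iterated integrals of differential polynomials, whether or not
their integrands are conserved, and polynomial dependence on $x$ and $t$.
Exactly one hierarchy of symmetries and exactly one generator of the integrals
of motion must be added to the hierarchies of \cite{U}.
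These additions are of the known types just mentioned.
What is new is the proof that nothing else exists, and the resulting
description of all Noether symmetries.
The proof uses the symbolic method and the following observation.
The poles of the symbol of an iterated integral correspond to nested sets of
frequencies, whereas the cubic resonance of the hierarchy has two poles whose
sets overlap without being nested.

Section 2 introduces the hierarchy, the iterated integrals and the expansions
of the solutions of the Lax pair.
In Section 3 the symmetries are constructed and classified (Result A).
Section 4 treats Noether's theorem for an arbitrary member, determines all
integrals of motion and all Noether symmetries (Result B), and shows that the
introduction of potentials gives nothing more (Result C).

\section{The DNLSE hierarchy}
Put $\bq=(q,r)^T$, $z=\lambda^2$ and $\partial=\partial_x$, and let $\sigma_1$,
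$\sigma_3$ be the Pauli matrices.
We take the Lax pair in the form
\begin{equation}
\psi_x=U\psi,\quad \psi_t=V\psi,\qquad
U=\tfrac12z\sigma_3+\lambda Q(\bq),\quad
Q(\bq)=\begin{pmatrix}0&q\\ r&0\end{pmatrix}.
\label{lax}
\end{equation}
The variables of \cite{U} are $(1-i)\bq$ and $\lambda/(1-i)$.
For a matrix $M$ we write $\underline M=(M_{12},M_{21})^T$.
If $M$ is traceless, with $M_{11}=A$ and $\underline M=(B,C)^T$, the equation
$M_x=[U,M]$ reads
\begin{equation}
B_x=zB-2\lambda qA,\quad C_x=-zC+2\lambda rA,\quad
\lambda A_x=-rB_x-qC_x.
\label{M}
\end{equation}
It has a formal solution $M_\infty$ with
$$
A=\tfrac12+\sum_{n\ge1}a_nz^{-n},\qquad
(B,C)^T=\lambda\sum_{n\ge1}\kappa_nz^{-n},\qquad A^2+BC=\tfrac14 .
$$
Its coefficients are differential polynomials, beginning with $\kappa_1=\bq$,
$a_1=-qr$ and $\kappa_2=\sigma_3\bq_x-2qr\bq$.
The vector $\kappa_n$ is odd in $\bq$.
It has weight $n-\frac12$ when $\bq$ and $\partial$ have weights $\frac12$ and
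$1$.

Fix a polynomial $\omega(z)=\sum_{n=1}^m\gamma_nz^n$ of degree $m\ge2$ with
complex coefficients.
Let $V$ be the part of $\omega(z)M_\infty$ containing the positive powers of
$\lambda$.
Then, identically in $\bq$,
\begin{equation}
U_t-V_x+[U,V]=\lambda Q(\bq_t-K),\qquad K=\kappa_x,\quad
\kappa=\sum\gamma_n\kappa_n ,
\label{zc}
\end{equation}
and the member of the hierarchy defined by $\omega$ is
\begin{equation}
\bq_t=K.
\label{h}
\end{equation}
For $\omega=iz^2$ and $r=\pm iq^*$ this is the DNLSE
$iq_t+q_{xx}\mp2i(|q|^2q)_x=0$.

We use the known Hamiltonian form of the hierarchy \cite{GIK,Tu}.
With $\nabla=(\delta/\delta q,\delta/\delta r)^T$ it states that
\begin{equation}
\kappa_n=\sigma_1\nabla H_n,\quad H_n=\int h_n\,dx,\qquad
h_1=qr,\quad h_n=\frac{2a_n+\bq^T\sigma_1\kappa_n}{2(1-n)}\quad(n\ge2).
\label{H}
\end{equation}
In particular, $h_2=\frac12(q_xr-qr_x)-q^2r^2$.

Let us define the class of nonlocal expressions.
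They are regarded as functions of $x$, $t$ and a smooth compactly supported
field $\bq$.
Identities between them extend by continuity to Schwartz fields.
We denote by $f'[\bp]$ the derivative of $f$ with respect to $\bq$ in the
direction $\bp$, and by $D_tf=\partial f/\partial t+f'[K]$ the time derivative
by virtue of (\ref{h}).

Let $\cA$ be the algebra of polynomials in $x$, $q$, $r$, $q_x$, $r_x,\dots$,
and let $\cA^+$ consist of those vanishing at $\bq=0$.
For $f_1,\dots,f_k\in\cA^+$ put
$$
\langle f_1,\dots,f_k\rangle_a^b=
\int_{a<x_1<\dots<x_k<b}f_1(x_1)\cdots f_k(x_k)\,dx_1\cdots dx_k ,
$$
the empty bracket being $1$.
We introduce the spaces
$$
\cI=\operatorname{span}\{f_0\langle f_1,\dots,f_k\rangle_{-\infty}^x:
f_0\in\cA\},\qquad
\cF=\operatorname{span}\{t^j\langle f_1,\dots,f_k\rangle_{-\infty}^{\infty}\}.
$$
Both are algebras, by the shuffle formula \cite{Ch}, and both are graded by the
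degree in $\bq$.
Our class is the algebra $\cN$ generated by $\cI$ and $\cF$.
It is preserved by $\partial$ and $D_t$.
The operator $\partial^{-1}=\int_{-\infty}^x$ preserves the part $\cI^+$ of
$\cI$ of positive degree (for $f_0=x^j$, integrate by parts).
The integrals from $x$ to $+\infty$ also belong to $\cN$, by induction from
\begin{equation}
\langle f_1,\dots,f_k\rangle_{-\infty}^{\infty}=\sum_{j=0}^k
\langle f_1,\dots,f_j\rangle_{-\infty}^x
\langle f_{j+1},\dots,f_k\rangle_x^{\infty}.
\label{chen}
\end{equation}
The functionals of degree at most $d$ form a space $\cF_d$.
The \emph{integrals of motion} form the algebra
$$
\cC=\{F\in\cF:\ D_tF=0\}.
$$
Four properties of these spaces will be needed.

\noindent{\bf 1)} If $F\in\cF$ vanishes, at a given $t$, on all fields
supported in a half-line, then it vanishes on all fields at that $t$.
Indeed, its value on $\bq(x-y)$ is a polynomial in $y$.

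\noindent{\bf 2)} $\cN=\cI\otimes_{\mathbb C}\cF$.
To see this, let $\sum f_\alpha F_\alpha=0$ with $f_\alpha\in\cI$ and with
homogeneous, linearly independent $F_\alpha\in\cF$.
Fix $x$ and $\bq$, and add to $\bq$ a field $\mu\bp$ supported to the right of
$x$.
The numbers $f_\alpha$ do not change.
If some of them are nonzero, the highest power of $\mu$ gives a nontrivial
linear relation between the $F_\alpha[\bp]$, which contradicts 1).

\noindent{\bf 3)} If $F\in\cF_d$, then $\nabla F\in(\cI\otimes\cF_{d-1})^2$.
This follows by varying each $f_j$ in turn, integrating by parts and using
(\ref{chen}).

\noindent{\bf 4)} An integral of motion that vanishes at $t=0$ is zero.
Indeed, for $F=\sum t^jF_{(j)}$ in $\cC$ we have
$(j+1)F_{(j+1)}=-F_{(j)}'[K]$.

We now expand the solutions of the Lax pair at $\lambda=0$.
Put $\theta=\frac12(zx+\omega(z)t)\sigma_3$.
Let $\Psi$ be the matrix solution of $\Psi_x=U\Psi$ that equals $e^\theta$ to
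the left of the support of $\bq$.
To the right of the support $\Psi=e^\theta S$, which defines the scattering
matrix $S$.
Both matrices are entire in $\lambda$, have determinant $1$, and equal the unit
matrix at $\lambda=0$.
Iterating
\begin{equation}
(e^{-\theta}\Psi)_x=\lambda\,e^{-\theta}Q(\bq)e^{\theta}\,(e^{-\theta}\Psi),
\label{vol}
\end{equation}
we see that their Taylor coefficients $\Psi^{(j)}$ and $S^{(j)}$ have entries
in $\cI[t]$ and $\cF$, respectively.
The diagonal entries of $\Psi$ and $S$ are even, and the other entries odd,
both in $\lambda$ and in $\bq$.

By (\ref{zc}), the matrix $D_t\Psi-V\Psi$ solves the first equation of
(\ref{lax}).
It vanishes on the left, so it is zero, and therefore $D_tS=0$.
Variation of constants gives, for every constant matrix $P$,
\begin{equation}
\sigma_1\tr(PS^{-1}\nabla S)=\lambda\,\underline{\Psi P\Psi^{-1}} .
\label{dS}
\end{equation}
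With $u=\partial^{-1}q$ and $v=\partial^{-1}r$, the first coefficients are
$$
S^{(1)}_{12}=\int q\,dx,\qquad S^{(1)}_{21}=\int r\,dx,\qquad
S^{(2)}_{11}=\int qv\,dx .
$$

\section{Resonances and infinitesimal symmetries}
In terms of the potentials, (\ref{h}) becomes $(u_t,v_t)^T=\kappa$.
A \emph{symmetry} is a solution $\chi=(\delta u,\delta v)^T\in\cN^2$ of the
linearization
$$
\ell\chi\equiv D_t\chi-\kappa'[\chi_x]=0 .
$$
Then $\phi=\chi_x=(\delta q,\delta r)^T$ solves
\begin{equation}
D_t\phi=K'[\phi].
\label{lin}
\end{equation}
Symmetries can be multiplied by integrals of motion.
By (\ref{H}) the operator $\sigma_1\kappa'$ is symmetric.
Taking the gradient of $D_tF=\partial F/\partial t+\int K^T\nabla F\,dx$, we
therefore obtain
\begin{equation}
\sigma_1\nabla(D_tF)=\ell(\sigma_1\nabla F),\qquad F\in\cF.
\label{grad}
\end{equation}
It follows from (\ref{dS}) and (\ref{grad}) that the Taylor coefficients of
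$\underline{\Psi P\Psi^{-1}}$ are symmetries.
Let $P$ be one of the two off-diagonal matrix units or $-\frac12\sigma_3$.
This gives the three nonlocal hierarchies of \cite{U}:
\begin{equation}
\begin{gathered}
\varepsilon^+=\begin{pmatrix}\Psi_{11}^2\\-\Psi_{21}^2\end{pmatrix}
=\sum_{k\ge0}z^k\varepsilon_k^+,\qquad
\varepsilon^-=\begin{pmatrix}-\Psi_{12}^2\\ \Psi_{22}^2\end{pmatrix}
=\sum_{k\ge0}z^k\varepsilon_k^-,\\
\begin{pmatrix}\Psi_{11}\Psi_{12}\\-\Psi_{21}\Psi_{22}\end{pmatrix}
=\lambda\sum_{k\ge0}z^k\kappa_{-k}.
\end{gathered}
\label{three}
\end{equation}

Consider the operator
$$
R=\sigma_3\partial-2\bq\,\partial^{-1}\bq^T\sigma_1\partial .
$$
Since $\bq^T\sigma_1\sigma_3\bq=0$, it is invertible on $(\cI^+[t])^2$, with
$R^{-1}=\partial^{-1}(1+2\sigma_3\bq\,\partial^{-1}\bq^T\sigma_1)\sigma_3$.
Equations (\ref{M}) give $z\underline M=R\underline M+2\lambda A_-\bq$, where
$A_-$ is the value of $A$ on the left.
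Hence
$$
R\varepsilon^\pm=z\varepsilon^\pm,\qquad \kappa_n=R^{n-1}\bq\quad(n\in\mathbb Z).
$$

Let us check that $R$ commutes with $\ell$ for our choice of $\partial^{-1}$.
The commutator acts in $x$ only, is polynomial in $\bq$, and annihilates
$\varepsilon^\pm$.
Replace $\bq$ by $\mu\bq$ and let $\mu\to0$.
We find that its part of lowest degree annihilates $(e^{zx},0)^T$ and
$(0,e^{-zx})^T$ for all $z$.
The value of this part at a point $x$ is a compactly supported distribution
applied to the argument, and this distribution has zero Fourier transform.
So the commutator is zero.

Since $\ell\bq=0$, all the $\kappa_n$ are symmetries.
For $n\ge1$, homogeneity gives
$\kappa_n'[x\bq_x+\frac12\bq]=(x\partial+n-\frac12)\kappa_n$.
It follows that $\ell\partial^{-1}(x\bq_x+\frac12\bq)=-\sum n\gamma_n\kappa_n$,
and we obtain the further symmetries
$$
\tau_0=\partial^{-1}(x\bq_x+\tfrac12\bq)+t\sum n\gamma_n\kappa_n,\qquad
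\tau_k=R^k\tau_0\quad(k\in\mathbb Z).
$$
The first members of the hierarchies are $\varepsilon_0^+=(1,0)^T$,
$\varepsilon_0^-=(0,1)^T$, $\kappa_0=(u,-v)^T$ and
$$
\varepsilon_1^+=\begin{pmatrix}x+\gamma_1t+2\partial^{-1}(qv)\\-v^2\end{pmatrix},
\qquad
\tau_1=x\kappa_2+\tfrac12\sigma_3\bq+t\sum n\gamma_n\kappa_{n+1}.
$$
The $\varepsilon_k^\pm$ are even in $\bq$.
The $\kappa_n$ and $\tau_n$ are odd, and their linear parts are
\begin{equation}
\kappa_n^{(1)}=\begin{pmatrix}\partial^{n-1}q\\(-\partial)^{n-1}r\end{pmatrix},
\qquad
\tau_n^{(1)}\big|_{t=0}=\begin{pmatrix}\partial^{n-1}(x\partial+\frac12)q\\
-(-\partial)^{n-1}(x\partial+\frac12)r\end{pmatrix}.
\label{linparts}
\end{equation}

To prove that there are no other symmetries we pass to symbols.
Label the two components of a vector by $+$ and $-$, with unit vectors
$\mathbf e_\pm$.
Let $f\in\cI$ have degree $n\ge1$, and choose signs $\nu_1,\dots,\nu_n$.
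Substitute $\bq=\sum\mu_je^{\zeta_jx}\mathbf e_{\nu_j}$ with
$\operatorname{Re}\zeta_j>0$, so that all integrals converge.
The coefficient of $\mu_1\cdots\mu_n$ has the form $\hat fe^{sx}$, where
$s=\sum\zeta_j$.
We call $\hat f$ the symbol of $f$.
Cutting off the exponentials shows that it does not depend on how $f$ is
written.
Inversion of the Laplace transform along $\operatorname{Re}\zeta_j=1$ shows
that $f$ is determined by its symbols.

The symbol is polynomial in $x$ and rational in the $\zeta_j$.
In each of its terms, the successive integrations put into the denominator
powers of the sums $\sum_{j\in I}\zeta_j$, where $I$ runs over an increasing
chain of sets.
For $n=3$ use the coordinates
$$
\rho_1=\zeta_1+\zeta_3,\qquad \rho_2=\zeta_2+\zeta_3,\qquad \zeta=-\zeta_3 .
$$
On the line $\rho_1=\rho_2=0$ we have $\zeta_1=\zeta_2=s=\zeta$, so no other
sum of frequencies vanishes there when $\zeta\ne0$.
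The sets $\{1,3\}$ and $\{2,3\}$ cannot belong to one chain.
This proves the property on which the classification rests:
\begin{equation}
\parbox{0.8\textwidth}{\em The Laurent expansion in $\rho_1,\rho_2$ of the
symbol of a cubic element of $\cI$ contains no monomial
$\rho_1^{-i}\rho_2^{-j}$ with $i,j\ge1$.}
\label{key}
\end{equation}

Now let $\phi\in\cN^2$ solve (\ref{lin}).
By property 2) we can write uniquely $\phi=\sum\phi^{(n)}$, where $n$ is the
degree of the factor from $\cI$.
Symbols are taken in this factor, so they have coefficients in $\cF$.
We have $K=\Omega\bq+K^{(3)}+K^{(5)}+\dots$, where
$$
\Omega=\operatorname{diag}(\omega_+(\partial),\omega_-(\partial)),\qquad
\omega_\pm(\zeta)=\pm\omega(\pm\zeta).
$$
The part of $D_t-K'$ that preserves $n$ is
$$
\ell_0(fF)=(f'[\Omega\bq]-\Omega f)F+fD_tF,\qquad f\in\cI^2,\quad F\in\cF.
$$
On the symbol of the component $\nu$ it acts as
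$$
D_t+\sum_j\omega_{\nu_j}(\zeta_j)-\omega_\nu(s+\partial/\partial x).
$$

Put $\Delta=\sum\omega_{\nu_j}(\zeta_j)-\omega_\nu(s)$.
If $\Delta$ is not constant, this operator is injective on
$\cF\otimes\mathbb C(\zeta_1,\dots,\zeta_n)[x]$.
Indeed, take a nonzero element of its kernel and clear the denominators.
Its leading coefficient $Z$ in $x$ satisfies $D_tZ=-\Delta Z$, although the
right side has higher degree in the $\zeta_j$ than the left side.
For $n\ge2$ the polynomial $\Delta$ contains the monomial
$\zeta_1^{m-1}\zeta_2$, so $\ell_0$ is injective.
Since $\ell_0$ annihilates the lowest term of $\phi$, we conclude that
\begin{equation}
\phi^{(0)}=\phi^{(1)}=0\quad\mbox{implies}\quad\phi=0 .
\label{uniq}
\end{equation}
It remains to find which $\phi^{(0)}$ and $\phi^{(1)}$ can occur.

\medskip\noindent{\bf Degree zero.}
Define $\pi_k^\pm(x,t)$ by $e^{\pm(zx+\omega(z)t)}=\sum z^k\pi_k^\pm$.
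The polynomial $\pi_k^\pm$ has degree $k$ in $x$ and a constant leading
coefficient, and $\ell_0(\pi_k^\pm\mathbf e_\pm)=0$.
Thus $\phi^{(0)}=\sum F_k^\pm\pi_k^\pm\mathbf e_\pm$ with unique
$F_k^\pm\in\cF$, and $\ell_0\phi^{(0)}=0$ means that $F_k^\pm\in\cC$.
The term of degree zero in $\partial\varepsilon_{k+1}^\pm$ is
$\pm\pi_k^\pm\mathbf e_\pm$.
After subtracting a combination of these solutions with coefficients in $\cC$,
we may assume that $\phi^{(0)}=0$.

\medskip\noindent{\bf Degree one.}
We have $\phi^{(1)}=L\bq$, where the entries of $L$ are polynomials in $x$ and
$\partial^{\pm1}$ with coefficients in $\cF$.
The equation $\ell_0\phi^{(1)}=0$ says that $D_tL=[\Omega,L]$.
If $\omega_+\ne\omega_-$, their difference is not constant, because
$\omega(0)=0$.
In that case the off-diagonal entries vanish by injectivity.
Each remaining entry can be written uniquely as
$$
L_{\nu\nu'}=\sum_{l\ge0}G_\nu^l\,\alpha_l^{\nu\nu'}(\partial),\qquad
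G_\nu=x+t\,\frac{d\omega_\nu}{d\zeta}(\partial),
$$
with Laurent polynomials $\alpha_l^{\nu\nu'}$ over $\cF$.
The operators $G_\nu$ and $\partial^{\pm1}$ commute with
$\partial_t-\omega_\nu(\partial)$.
Hence all coefficients of the $\alpha_l^{\nu\nu'}$ belong to $\cC$.
By property 4), it is enough to prove linear relations between them at $t=0$.

\medskip\noindent{\bf Degree three.}
The cubic part of (\ref{lin}) is
\begin{equation}
\ell_0\phi^{(3)}=K^{(3)\prime}[L\bq]-LK^{(3)} .
\label{cub}
\end{equation}
Apply it first to the known solution $\partial\kappa_2$, for which
$L=\sigma_3\partial^2$.
The cubic symbol of its component $\pm$ is $-4s$ for the signs $(\pm,\pm,\mp)$.
Apart from permutations, it vanishes for all other signs.
Since $\zeta_1^2+\zeta_2^2-\zeta_3^2-s^2=-2\rho_1\rho_2$, equation (\ref{cub})
gives
$$
K^{(3)}=\ell_0\Phi,\qquad
\hat\Phi_\pm=\pm\frac{2s}{\rho_1\rho_2}\quad\mbox{for the signs }(\pm,\pm,\mp),
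$$
with $\hat\Phi_\pm=0$ for the other sign patterns.
The cubic map $\Phi$ does not depend on $\omega$.
It is the first nonlinear term of a perturbation series of the kind studied in
\cite{Ro}.
We need it only on the functions $x^le^{\zeta_jx}$, where it is defined by
differentiation in $\zeta_j$.

Return to a general $\phi$.
Since $D_tL=[\Omega,L]$, both multiplication by $L$ and differentiation in the
direction $L\bq$ commute with $\ell_0$.
Therefore $\Phi'[L\bq]-L\Phi$ solves (\ref{cub}).
By injectivity,
\begin{equation}
\phi^{(3)}=\Phi'[L\bq]-L\Phi
\label{phi3}
\end{equation}
as an equality of symbols.
We put $t=0$ and impose (\ref{key}).

Take the component $+$ and the signs $(-,-,+)$.
In $\Phi'[L\bq]$ the entry $L_{+-}$ must act on the first or the second
argument.
The denominator then contains only $\zeta_1+\zeta_2$ and one of $\rho_1$,
$\rho_2$.
So the coefficient of $\rho_1^{-1}\rho_2^{-1}$ in (\ref{phi3}) comes from
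$-L_{+-}\Phi_-$ alone, and it equals $2\zeta\sum_lx^l\alpha_l^{+-}(\zeta)$.
Hence $L_{+-}=0$.
Reversing all signs gives $L_{-+}=0$.

Write $\alpha_l=\alpha_l^{++}$ and $\beta_l=\alpha_l^{--}$.
For the component $+$ and the signs $(+,+,-)$, the symbol (\ref{phi3}) at $x=0$
is
$$
\Bigl(\sum_l\bigl[\alpha_l(\zeta_1)\partial_{\zeta_1}^l
+\alpha_l(\zeta_2)\partial_{\zeta_2}^l
+\beta_l(\zeta_3)\partial_{\zeta_3}^l\bigr]-\alpha_0(s)\Bigr)
\frac{2s}{(\zeta_1+\zeta_3)(\zeta_2+\zeta_3)} .
$$
Suppose that $L\ne0$, and let $N$ be the largest $l$ with
$(\alpha_l,\beta_l)\ne(0,0)$.
For $N\ge1$ the terms of total degree $-N-2$ in $\rho_1,\rho_2$ are
$$
\frac{2(-1)^NN!\,\zeta}{\rho_1\rho_2}
\Bigl(\alpha_N(\zeta)(\rho_1^{-N}+\rho_2^{-N})
+\beta_N(-\zeta)\sum_{i=0}^N\rho_1^{-i}\rho_2^{i-N}\Bigr).
$$
For $N=0$ they are $2\zeta(\alpha_0(\zeta)+\beta_0(-\zeta))/(\rho_1\rho_2)$.
By (\ref{key}) these terms vanish.
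If $N\ge2$, the term $i=1$ gives $\beta_N=0$, and then $\alpha_N=0$, which is a
contradiction.
Thus
$$
N\le1,\qquad \beta_N(-\zeta)=-\alpha_N(\zeta).
$$

By (\ref{linparts}), the solution $\partial\tau_n$ has $N=1$ and
$\alpha_1=\zeta^{n+1}$, while $\partial\kappa_n$ has $N=0$ and
$\alpha_0=\zeta^n$.
These monomials form a basis of the Laurent polynomials in each case.
Subtracting first a combination of the $\partial\tau_n$ and then one of the
$\partial\kappa_n$, with coefficients in $\cC$, we reach $L=0$.
The remainder is zero by (\ref{uniq}).

If $\phi=\chi_x$ for a symmetry $\chi$, the corresponding remainder of $\chi$
does not depend on $x$.
It then lies in $\cC^2$ and is a combination of $\varepsilon_0^\pm$.
All coefficients were determined uniquely.
No step leaves $\cI\otimes\cF_d$ if $\chi$ belongs to it.
We have proved the following.

\medskip\noindent{\bf Result A.} {\em For every $\omega$ of degree $m\ge2$, the
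symmetries in $\cN^2$ form a free $\cC$-module with the basis
$$
\kappa_n,\ \tau_n\quad(n\in\mathbb Z),\qquad
\varepsilon_k^+,\ \varepsilon_k^-\quad(k\ge0).
$$
The coefficients of a symmetry in $(\cI\otimes\cF_d)^2$ belong to $\cF_d$.
In particular, the symmetries in $(\cI[t])^2$ are the combinations with
constant coefficients.
The solutions of (\ref{lin}) in $\cN^2$ are the $x$-derivatives of the
symmetries.}

\section{Conservation laws and Noether's theorem}
By (\ref{H}), equation (\ref{h}) is the Euler--Lagrange equation of
$$
\mathcal L=\tfrac12(u_xv_t+v_xu_t)-\sum\gamma_nh_n,\qquad q=u_x,\quad r=v_x .
$$
A variation $\chi$ changes $\mathcal L$ by $-\chi^T\sigma_1\bE$ plus a
divergence, where $\bE=\bq_t-K$.
Noether's theorem concerns the variations for which $\chi^T\sigma_1\bE$ is a
divergence on arbitrary fields \cite{Ol}.
Once integrations are allowed, every expression is an $x$-derivative, so this
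condition has to be stated in integrated form.
We call $\chi\in\cN^2$ a \emph{Noether symmetry with charge} $F\in\cF$ if
\begin{equation}
\int\chi^T\sigma_1\bE\,dx=\frac{dF}{dt}
\label{noe}
\end{equation}
for all smooth compactly supported $\bq(x,t)$, whether or not they solve
(\ref{h}).
We have $dF/dt=D_tF+\int\bE^T\nabla F\,dx$, and $\bE$ can be prescribed freely
at a given time.
Hence (\ref{noe}) is equivalent to
\begin{equation}
F\in\cC,\qquad\chi=\sigma_1\nabla F .
\label{noe2}
\end{equation}

By (\ref{grad}), a functional $F$ that vanishes at $\bq=0$ is conserved as soon
as $\sigma_1\nabla F$ is a symmetry.
This gives the following Noether symmetries for every member of the hierarchy.

\noindent{\bf a)} For $n\ge1$, the symmetry $\kappa_n$ has the charge $H_n$.

\noindent{\bf b)} The symmetry $\tau_1$ has the charge
$$
H_*=\int h_*\,dx,\qquad h_*=xh_2+t\sum n\gamma_nh_{n+1},
$$
because $\sigma_1\nabla\int xh_2\,dx=x\kappa_2+\frac12\sigma_3\bq$.
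For the DNLSE, its conservation is the virial identity found in \cite{Wu}.

\noindent{\bf c)} Let $\Xi=S\Psi^{-1}$, which solves the dual equation
$\Xi_x=-\Xi U$ and equals $e^{-\theta}$ on the right.
By (\ref{dS}), the variation $\lambda\,\underline{\Psi P\Xi}$ has the charge
$\tr(PS)$, coefficient by coefficient in $\lambda$.

Let us compare this with the conservation law of \cite{U}, whose density and
current are $T=\xi U_\lambda\psi$ and $X=-\xi V_\lambda\psi$.
Assume only that $\psi_x=U\psi$ and $\xi_x=-\xi U$, and put
$$
Y=\psi_t-V\psi,\qquad \tilde Y=\xi_t+\xi V .
$$
Then $T=(\xi\psi_\lambda)_x$, and (\ref{zc}) gives
$\lambda\xi Q(\bE)\psi=(\xi Y)_x$.
Differentiating the last equality in $\lambda$, we find
$$
\bigl(\partial_\lambda(\lambda\,\underline{\psi\xi})\bigr)^T\sigma_1\bE
=T_t+(X+\xi_\lambda Y-\tilde Y\psi_\lambda)_x .
$$
This identity holds for every $\omega$ and for arbitrary fields.
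The additional current vanishes on solutions of the Lax pair and its dual.
For $\psi=\Psi$, $\xi=\Xi$ and large $y$ we have
$$
\int_{-y}^yT\,dx=S_\lambda+\theta_\lambda(y)S-S\theta_\lambda(-y).
$$
Thus, apart from the explicit boundary terms, the law $(T,X)$ carries the
charge $S_\lambda$, in agreement with c).
The operator $\partial_\lambda\circ\lambda$ multiplies the coefficient of
$\lambda^j$ by $j+1$.
At $\lambda=\infty$ the same factor appears through (\ref{H}), since the
coefficient of $\lambda^{1-2n}$ in $\tr(U_\lambda M_\infty)$ is $2(1-n)h_n$.
The connection of \cite{U} therefore extends to all members, term by term and
with these factors.

We turn to the converse problem.
Denote by $J=(J_\beta)$ the list
\begin{equation}
H_n\ \ (n\ge1),\qquad H_*,\qquad
S_{11}^{(2k+2)},\ \ S_{12}^{(2k+1)},\ \ S_{21}^{(2k+1)}\ \ (k\ge0).
\label{J}
\end{equation}
Since $\det S=1$, the coefficients of $S_{22}$ are polynomials in $J$.
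By (\ref{dS}) and (\ref{three}), the traceless matrix $\Theta=S^{-1}\nabla S$
satisfies
$$
\sigma_1\Theta_{21}=\lambda\varepsilon^+,\qquad
\sigma_1\Theta_{12}=\lambda\varepsilon^-,\qquad
\sigma_1\Theta_{11}=-\sum_{k\ge0}z^{k+1}\kappa_{-k}.
$$
We also have $\nabla S=S\Theta$ and $S=1+O(\lambda)$.
Consequently the vectors $\sigma_1\nabla J_\beta$ and the symmetries
\begin{equation}
\kappa_n\ \ (n\in\mathbb Z),\qquad\varepsilon_k^\pm\ \ (k\ge0),\qquad\tau_1
\label{var}
\end{equation}
are related by a triangular transformation.
Its diagonal entries are $\pm1$ and its other entries are polynomials in $J$.
For example, $\sigma_1\nabla S_{11}^{(2)}=-\kappa_0+S_{12}^{(1)}\varepsilon_0^+$.
The extra terms adjust the constants of integration.
The appearance of $S^{-1}\nabla S$ in place of a gradient is familiar from
dressing symmetries \cite{BB}.

The functions (\ref{var}) of $x$ are linearly independent at every $t$ and
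every field $\bq=(g,0)^T$ with $g\ne0$.
To see this, note that at such a field $\varepsilon_k^-$ has the second
component $\pi_k^-$, and
$$
\varepsilon_k^+=\pi_k^+\mathbf e_+,\qquad
\kappa_n=(\partial^{n-1}g)\,\mathbf e_+,\qquad
\tau_1=(xg_x+\tfrac12g)\,\mathbf e_++t\sum n\gamma_n\kappa_{n+1}.
$$
In a linear relation, the second component excludes the $\varepsilon_k^-$.
The region to the left of the support then excludes the $\varepsilon_k^+$.
A nontrivial remaining relation gives, after differentiation, a linear
differential equation for $g$ with at most one singular point.
Such an equation has no nonzero smooth compactly supported solution.

The gradients $\nabla J_\beta$ are therefore independent at this field.
So any finite set of the $J_\beta$ serves as a system of local coordinates on a
suitable finite-dimensional affine space of fields.
In particular, the $J_\beta$ are algebraically independent at every $t$.

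We now show, by induction on $d$, that every $F\in\cC\cap\cF_d$ is a polynomial
in $J$.
For $d=0$ it is a constant.
For $d\ge1$, formula (\ref{grad}), property 3) and Result A give
\begin{equation}
\sigma_1\nabla F=\sum_\alpha F_\alpha\chi_\alpha,\qquad
F_\alpha\in\cC\cap\cF_{d-1},
\label{exp}
\end{equation}
where the $\chi_\alpha$ run over the basis of Result A.
By the induction hypothesis the $F_\alpha$ are polynomials in $J$.
Denote by $\Gamma_n$ the coefficient of $\tau_n$.

Fix $\bq$ and put $t=0$.
Consider the variations $f\mathbf e_+$ and $g\mathbf e_-$, where
$f=\partial^pf_0$ and $g=\partial^pg_0$.
Here $p$ is large, and $f_0$, $g_0$ are arbitrary test functions supported to
the left of the support of $\bq$.
In that region the $\nabla F_\alpha$ are polynomials in $x$, so the first
variations of the $F_\alpha$ vanish.
In the same region the first variation of $\chi_\alpha$ is given by its linear
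part.

We compute the mixed second variation of $F$ from (\ref{exp}) in both orders,
using (\ref{linparts}).
For large $p$, negative powers of $\partial$ can be integrated by parts.
The $\varepsilon_k^\pm$ contribute nothing, and each $\kappa_n$ contributes
equally in the two orders.
For $\tau_n$ the difference is
$$
\int g\,\partial^{n-1}(x\partial+\tfrac12)f\,dx
+\int f(-\partial)^{n-1}(x\partial+\tfrac12)g\,dx
=(n-1)\int f(-\partial)^{n-1}g\,dx .
$$
The second variation is symmetric, so
$\sum_n(n-1)\Gamma_n\int f(-\partial)^{n-1}g\,dx=0$ for all $f_0$, $g_0$.
With property 4), this gives $\Gamma_n=0$ for $n\ne1$.

Only the symmetries (\ref{var}) remain in (\ref{exp}).
Hence $\nabla F=\sum P_\beta(J)\nabla J_\beta$ with polynomials $P_\beta$.
Using the finitely many $J_\beta$ involved as local coordinates, we see that
the polynomial form $\sum P_\beta\,dJ_\beta$ is closed.
It is then the differential of a polynomial $P(J)$.
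The difference $F-P(J)$ is conserved and has zero gradient, so it is a
constant.
Together with (\ref{noe2}), this proves the following.

\medskip\noindent{\bf Result B.} {\em For every $\omega$ of degree $m\ge2$, the
algebra $\cC$ of integrals of motion is the free polynomial algebra on the
generators (\ref{J}).
The map $F\mapsto\sigma_1\nabla F$ is a bijection from $\cC$ modulo constants
onto the Noether symmetries.
The $\cC$-module generated by the Noether symmetries has the basis (\ref{var}).
In particular, no $\tau_n$ with $n\ne1$ occurs in a Noether symmetry.}

\medskip
Finally, we consider conservation laws whose densities and currents need not
decay.
Let $y_\beta\in\cI[t]$ be the integral $J_\beta$ taken with the upper limit
$x$.
Thus the $y_\beta$ are $\partial^{-1}h_n$, $\partial^{-1}h_*$ and the
corresponding coefficients of $e^{-\theta}\Psi$.
Put $\cB=\cA[t,y]$.
Recall that an element of $\cA^+[t]$ whose integral vanishes identically is the
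$x$-derivative of an element of $\cA^+[t]$ \cite{Ol}.
This fact and the Lax pair show that $\cB$ is preserved by $\partial$ and
$D_t$.

Let $T,X\in\cB$ satisfy $D_tT+X_x=0$.
We look for $W\in\cB$ with $W_x=T$ and $D_tW=-X$.
The terms independent of $\bq$ have a potential in $\mathbb C[x,t]$, so we may
discard them.
Then $W=\partial^{-1}T$ satisfies both equations, and it remains to show that
$W\in\cB$.

To the right of the support of $\bq$ we have $W\in\cF[x]$ and
$T,X\in\cC[x,t]$.
The closed form $T\,dx-X\,dt$ has a primitive in $\cC[x,t]$, which differs from
$W$ by an integral of motion.
By Result B, $W=P(x,t,J)$ there for some polynomial $P$.
Putting $\bq=0$ gives $P(x,t,0)=0$.
After subtracting $P(x,t,y)$, we may therefore assume that $W$ vanishes on both
sides of the support.

Write $T=\sum f_{\mathbf n}y^{\mathbf n}$ with multi-indices $\mathbf n$.
Since $T$ vanishes on the right and the $J_\beta$ are independent,
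$f_{\mathbf n}\in\cA^+[t]$.
Assign the weight $j$ to the variables $y_\beta$ and $J_\beta$ that come from
$S^{(j)}$, and the weight $1$ to the others.
By (\ref{vol}), $\partial y_\beta$ contains only monomials of lower weight than
$y_\beta$.

Add to $\bq$ a field $\bp$ supported to the left of it.
To the right of $\bp$, the matrix $e^{-\theta}\Psi$ is multiplied on the right
by $S[\bp]$.
So every $y_\beta$ becomes $J_\beta[\bp]$ plus terms of lower weight in
$J[\bp]$.
The integral of $T$ over the region to the right of $\bp$ is zero, because $W$
vanishes at both ends of this region.
On the other hand, this integral is a polynomial in $J[\bp]$.
Its terms of highest weight are $J[\bp]^{\mathbf n}\int f_{\mathbf n}[\bq]\,dx$.
By property 1) and algebraic independence, $\int f_{\mathbf n}\,dx=0$ for these
$\mathbf n$.
Hence $f_{\mathbf n}=\partial g_{\mathbf n}$ with $g_{\mathbf n}\in\cA^+[t]$.

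Subtracting the corresponding sum $\sum g_{\mathbf n}y^{\mathbf n}$ from $W$
lowers the weight of $T$ and keeps $W$ zero on both sides.
After finitely many steps $T=0$ and $W=0$.
The same addition of $\bp$, applied to a relation
$\sum f_{\mathbf n}y^{\mathbf n}=0$, shows that its coefficients of highest
weight vanish.
We arrive at the last statement.

\medskip\noindent{\bf Result C.} {\em The $y_\beta$ are algebraically
independent over $\cA[t]$, and every conservation law with density and current
in $\cB$ has a potential in $\cB$.
Consequently, every potential obtained from (\ref{h}) by repeatedly introducing
potentials of polynomial conservation laws is a polynomial in $x$, $t$, the
fields, their derivatives and the $y_\beta$.}

\medskip
In other words, $\cB$ is an explicit model of the universal Abelian covering of
\cite{Kh} in the polynomial class.

\section{Conclusion}
We have determined all symmetries, integrals of motion and Noether symmetries
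of equations (\ref{h}) in the algebra of iterated integrals.
The local hierarchy and the three nonlocal ones become complete when the
symmetries $\tau_n$ and the single integral $H_*$ are added.
The form of the answer does not depend on the member of the hierarchy, because
the cubic map $\Phi$ does not.
The results cover the DNLSE itself, with complexified symmetries, since a
polynomial identity valid for $r=\pm iq^*$ is valid for independent $q$ and
$r$.

The restriction to polynomial expressions is essential.
For instance, the entries of $S(\lambda)$ at a fixed $\lambda\ne0$ are
conserved, but they are infinite series of iterated integrals and lie outside
our class.

Apart from the existence of the symmetries listed, the proof of Result A used
only the oddness of the equation and its linear and cubic terms.
This suggests that the method can be applied to other hierarchies with a cubic
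resonance.
The multicomponent DNLSE systems and the deformation by a term $\alpha q_x^*$
proposed in \cite{U} are natural cases to examine next.

\begin{thebibliography}{99}
\bibitem{KN} D.J. Kaup, A.C. Newell, J. Math. Phys. {\bf 19}, 798 (1978).
\bibitem{GIK} V.S. Gerdjikov, M.I. Ivanov, P.P. Kulish, Theor. Math. Phys.
{\bf 44}, 784 (1980).
\bibitem{MOMT} K. Mio, T. Ogino, K. Minami, S. Takeda, J. Phys. Soc. Japan
{\bf 41}, 265 (1976).
\bibitem{U} N.V. Ustinov, Eur. Phys. J. B (2007),
doi:10.1140/epjb/e2007-00224-2; arXiv:nlin/0603033.
\bibitem{Fu} B. Fuchssteiner, Prog. Theor. Phys. {\bf 70}, 1508 (1983).
\bibitem{OS} A.Yu. Orlov, E.I. Schulman, Lett. Math. Phys. {\bf 12}, 171 (1986).
\bibitem{Ma} W.X. Ma, J. Phys. A {\bf 23}, 2707 (1990).
\bibitem{Wu} Y. Wu, Anal. PDE {\bf 6}, 1989 (2013); arXiv:1310.7166.
\bibitem{SNC} D.G. Sleigh, F.W. Nijhoff, V. Caudrelier, arXiv:1906.05084.
\bibitem{PV} M. Petrera, M. Vermeeren, arXiv:1906.04535.
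\bibitem{MSY} A.V. Mikhailov, A.B. Shabat, R.I. Yamilov, Russian Math. Surveys
{\bf 42}:4, 1 (1987).
\bibitem{GD} I.M. Gel'fand, L.A. Dikii, Russian Math. Surveys {\bf 30}:5, 77
(1975).
\bibitem{ZS} V.E. Zakharov, E.I. Schulman, Physica D {\bf 29}, 283 (1988).
\bibitem{SW} J.A. Sanders, J.P. Wang, J. Differential Equations {\bf 147}, 410
(1998).
\bibitem{MN} A.V. Mikhailov, V.S. Novikov, J. Phys. A {\bf 35}, 4775 (2002);
arXiv:nlin/0203055.
\bibitem{Kh} N.G. Khor'kova, Math. Notes {\bf 44}, 562 (1988).
\bibitem{Se} A. Sergyeyev, arXiv:nlin/0012011.
\bibitem{KP} M. Kunzinger, R.O. Popovych, arXiv:0803.1156.
\bibitem{BKMV} H. Baran, I.S. Krasil'shchik, O.I. Morozov, P. Voj\v c\'ak,
arXiv:1507.00897.
\bibitem{Tu} G.-Z. Tu, J. Math. Phys. {\bf 30}, 330 (1989).
\bibitem{Ch} K.-T. Chen, Bull. Amer. Math. Soc. {\bf 83}, 831 (1977).
\bibitem{Ro} R.R. Rosales, Stud. Appl. Math. {\bf 59}, 117 (1978).
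\bibitem{Ol} P.J. Olver, {\em Applications of Lie Groups to Differential
Equations}, 2nd ed. (Springer, New York, 1993), Chapters 4 and 5.
\bibitem{BB} O. Babelon, D. Bernard, Commun. Math. Phys. {\bf 149}, 279 (1992).
\end{thebibliography}
\end{document}
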